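\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\newcommand{\silt}{\mathsf{2\mbox{-}silt}\,}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
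\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Dimensions of $\tau$-tilting modules and paths of mutations]
{Dimensions of $\tau$-tilting modules and finite paths of mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study what it means for the $\tau$-tilting theory of a finite dimensional algebra that all lattice points lie in its $g$-fan. Over an algebraically closed field, this holds whenever there are only finitely many bricks in each dimension.
Firstly, we prove an effective form of Demonet's lattice point conjecture on every rational plane, for an arbitrary algebra. For the segment joining the zero module to a $\tau$-tilting module $M$, the bound is $2^{\dim M}$.
Secondly, we show that, if all lattice points lie in the $g$-fan, then any two comparable support $\tau$-tilting modules are joined by a finite path of left mutations. In particular, the exchange graph is connected and each vertex lies on a maximal green sequence.
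Thirdly, we obtain Demonet's conjecture and the second brick-Brauer--Thrall conjecture for algebras with finitely many maximal green sequences, and for algebras whose exchange triangles almost all have at most two middle terms. We deduce that a $\tau$-tilting infinite algebra with three simple modules has infinitely many bricks with self-extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $A$ be a finite dimensional algebra over a field $k$ with $n$ simple modules. The $\tau$-rigid pairs for $A$ \cite{AIR14} span the cones of a fan $\Sigma(A)$ in $\R^n$, called the $g$-fan. Counting these cones gives the $f$- and $h$-polynomials of $A$ \cite{AHIKM22}. Aoki and Mizuno \cite{AM24} weighted the count by the dimensions of modules, and computed the resulting $d$-polynomials for path algebras and preprojective algebras of Dynkin type.

These polynomials exist when $A$ is \emph{$g$-finite}, that is, when $\Sigma(A)$ has finitely many cones. By \cite{DIJ19}, this is equivalent to the finiteness of the set of bricks, and it implies that $\Sigma(A)$ covers $\R^n$. A central problem is whether the failure of $g$-finiteness can always be seen at a single lattice point, or in a single dimension. We call $A$ \emph{E-finite} if $\Sigma(A)$ covers $\Z^n$.

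\begin{conj}\label{conj}
Suppose that $A$ is not $g$-finite.
\begin{enumerate}[\rm (1)]
\item {\rm (Demonet \cite{Dem17})} The algebra $A$ is not E-finite.
\item {\rm (Second brick-Brauer--Thrall conjecture \cite{Mou22,STV21})} If $k$ is algebraically closed, then $A$ has infinitely many non-isomorphic bricks of some dimension.
\end{enumerate}
\end{conj}

We refer to \cite{Asa26,MP25} for related conjectures and known cases. Recently, Mousavand and Paquette \cite{MP26b} proved that the conclusion of (2) holds for every algebra which is not E-finite. Thus it remains to understand E-finite algebras. They also proved in \cite{MP26a} that an algebra which is not $g$-finite has infinitely many bricks which are not $\tau$-rigid, and they conjecture that it has a brick with a self-extension (see \cite{MP25}).

The definition of E-finiteness says nothing about irrational points. A priori, these could form a barrier which divides the $g$-fan, or which stops every maximal green sequence. We show that this never happens.

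\subsection{Our results}
The first aim of this paper is to prove Demonet's conjecture on rational planes. A vector $u\in\Z^n$ is \emph{rigid} if it is the $g$-vector of a $2$-term presilting complex $U$. For rigid vectors $u=[U]$ and $v=[V]$, let
\[
s(u,v):=\dim_k\Hom(U,V[1])+\dim_k\Hom(V,U[1]).
\]

\begin{thm}[Theorem \ref{thm:plane}]\label{intro:plane}
Let $A$ be any finite dimensional algebra, let $u,v$ be rigid vectors, and put $s:=s(u,v)$. Then exactly one of the following holds.
\begin{enumerate}[\rm (a)]
\item Some vector $au+bv$ with $a,b\in\Z_{\geq0}$ and $a+b\leq 2^s$ is not rigid.
\item The set $\cone\{u,v\}$ is covered by at most $2^s$ cones of $\Sigma(A)$.
\end{enumerate}
\end{thm}

If $u=-[A]$ and $v$ is the $g$-vector of a support $\tau$-tilting module $M$, then $s=\dim_kM$. Hence the statistic counted by the $d$-polynomial controls the way from $0$ to $M$ in the $g$-fan.

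The second aim is to describe the poset of support $\tau$-tilting modules over an E-finite algebra. For $g$-finite algebras, this poset is the transitive closure of left mutation, simply because it is finite. The same conclusion holds without that assumption.

\begin{thm}[Theorem \ref{thm:path}]\label{intro:path}
Let $A$ be E-finite, and let $M,N$ be basic support $\tau$-tilting modules with $\Fac M\subseteq\Fac N$. Then $M$ is obtained from $N$ by finitely many left mutations. In particular, the exchange graph of $A$ is connected, and each of its vertices lies on a maximal green sequence.
\end{thm}

The third aim is to apply these results to Conjecture \ref{conj}.

\begin{thm}[Theorem \ref{thm:criteria}]\label{intro:criteria}
For an E-finite algebra $A$, the following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item $A$ is $g$-finite.
\item $A$ has only finitely many maximal green sequences.
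\item All but finitely many exchange triangles have at most two middle terms.
\end{enumerate}
\end{thm}

In fact, (c) can be replaced by the existence of a bounded subadditive function. It follows that Conjecture \ref{conj} holds for every algebra which satisfies (b) or (c), and for every algebra with a support $\tau$-tilting module lying on no maximal green sequence (Corollary \ref{cor:classes}). Finiteness of the set of maximal green sequences was studied for quivers in \cite{BDP14,BHIT17}. By Theorem \ref{intro:criteria}, this finiteness for all algebras would imply Conjecture \ref{conj}.

Finally, we prove the conjecture on self-extensions for three simple modules, in a strong form.

\begin{thm}[Theorem \ref{thm:three}]\label{intro:three}
Suppose that $k$ is algebraically closed and $n=3$. If $A$ is not $g$-finite, then there are infinitely many non-isomorphic bricks $N$ with $\Ext^1_A(N,N)\neq0$.
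\end{thm}

We do not prove Conjecture \ref{conj} in general. Remark \ref{remk:stop} explains where our argument stops, and Section \ref{sec:questions} lists what remains.

Several ingredients come from earlier work. The number $s(u,v)$ is a symmetrized $E$-invariant, and Lemma \ref{lem:generic} is the usual genericity of rigid presentations \cite{DF15,Pla13}. The descent in Lemma \ref{lem:descent} is in the spirit of the reduction of an edge in a matrix problem \cite{Roi80}. Repeated subdivision at $u+v$ appears in the classification of $g$-fans of rank $2$ \cite{AHIKM23}. For $g$-finite algebras, the relation between two middle terms and convexity is in \cite{AHIKM22}. The term ``subadditive'' is borrowed from \cite{HPR80}.

\begin{notation}
We denote by $\modu A$ the category of finitely generated right $A$-modules, and by $\proj A$ its subcategory of projective modules. For an object $X$, we write $|X|$ for the number of its non-isomorphic indecomposable summands, so that $n=|A|$. We identify $K_0(\proj A)$ with $\Z^n$, and write $\|\cdot\|$ for the maximum norm on $\R^n$. A \emph{brick} is a module whose endomorphism ring is a division algebra. The field $k$ is arbitrary unless stated otherwise.
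\end{notation}

\section{Preliminaries}

\subsection{$2$-term silting complexes}
Let $\KK$ be the full subcategory of $\mathsf{K}^{\rm b}(\proj A)$ of objects isomorphic to a complex concentrated in degrees $-1$ and $0$. It is closed under extensions. For $X,Y\in\KK$, let
\[
e(X,Y):=\dim_k\Hom(X,Y[1]).
\]
The class $[X]\in\Z^n$ is the \emph{$g$-vector} of $X$. An object $U\in\KK$ is \emph{presilting} if $e(U,U)=0$, and \emph{silting} if moreover $|U|=n$. We denote by $\silt A$ the set of isomorphism classes of basic silting objects in $\KK$.

We recall the following facts from \cite{AIR14}. Presilting objects $U$ correspond to $\tau$-rigid pairs $(M,P)$, with $M=H^0(U)$, and silting objects correspond to support $\tau$-tilting pairs. The set $\silt A$ is ordered by inclusion of the torsion classes $\Fac H^0(T)$. It has a greatest element, given by $A$, and a least element, given by $A[1]$.

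The arrows of the Hasse quiver of $\silt A$ are the left mutations. Such an arrow has the form $U\oplus X\to U\oplus Y$ with $X,Y$ indecomposable, and comes with an \emph{exchange triangle}
\begin{equation}\label{eq:exchange}
X\longrightarrow B\longrightarrow Y\longrightarrow X[1]\qquad (B\in\add U).
\end{equation}
This triangle does not split, so $e(Y,X)>0$. Its \emph{middle terms} are the indecomposable summands of $B$, counted with multiplicity. We count one exchange triangle for each arrow. The underlying graph of the Hasse quiver is the \emph{exchange graph}. A \emph{maximal green sequence} is a finite path from the greatest element to the least element.

\subsection{$g$-fans and reduction}
For a presilting object $U$, let $C(U)\subseteq\R^n$ be the cone generated by the $g$-vectors of its indecomposable summands.

\begin{thm}[{\cite{AIR14,DIJ19}; see \cite[Proposition 4.2]{AHIKM22}}]\label{thm:fan}
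A presilting object is determined by its $g$-vector. The cones $C(U)$ form a nonsingular fan $\Sigma(A)$, and every cone is a face of $C(T)$ for some $T\in\silt A$.
\end{thm}

We write $|\Sigma(A)|$ for the union of the cones. Since the fan is nonsingular, a vector in $\Z^n$ is rigid if and only if it lies in $|\Sigma(A)|$. Thus $A$ is E-finite if and only if $\Q^n\subseteq|\Sigma(A)|$.

We regard $\theta\in\R^n$ as an additive function on $\modu A$, by $[P](X):=\dim_k\Hom_A(P,X)$.

\begin{thm}[{\cite{Jas15}, \cite[Section 4]{DIRRT23}, \cite[Theorem 4.9]{AHIKM22}}]\label{thm:reduction}
Let $U$ be a basic presilting object. There is a finite dimensional algebra $A_U$ with $|A_U|=n-|U|$ which has the following properties.
\begin{enumerate}[\rm (1)]
\item The elements of $\silt A$ having $U$ as a summand form an interval, which is isomorphic to $\silt A_U$ as a poset.
\item There is a surjection $\pi\colon K_0(\proj A)\to K_0(\proj A_U)$ whose kernel is generated by the $g$-vectors of the summands of $U$. It induces a bijection from the cones of $\Sigma(A)$ containing $C(U)$ to the cones of $\Sigma(A_U)$.
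\item The category $\modu A_U$ is equivalent to a wide subcategory $\WW_U$ of $\modu A$, and $[U](N)=0$ for all $N\in\WW_U$.
\end{enumerate}
\end{thm}

\subsection{Stability conditions and bricks}
For $\theta\in\R^n$, let
\begin{align*}
\TT_\theta&:=\{X\in\modu A\mid \text{$\theta(X')>0$ for all nonzero quotients $X'$ of $X$}\},\\
\oT_\theta&:=\{X\in\modu A\mid \text{$\theta(X')\geq0$ for all quotients $X'$ of $X$}\},\\
\FF_\theta&:=\{X\in\modu A\mid \text{$\theta(X')<0$ for all nonzero submodules $X'$ of $X$}\}.
\end{align*}
Then $(\oT_\theta,\FF_\theta)$ is a torsion pair \cite{BKT14}.

\begin{prop}[{\cite{Yur18,BST19}, \cite[Corollary 2.13]{AIR14}}]\label{prop:stability}
Let $U$ be a basic presilting object with $\tau$-rigid pair $(M,P)$, and let $\theta$ lie in the relative interior of $C(U)$. Then
\[
\TT_\theta=\Fac M\quad\text{and}\quad\oT_\theta={}^\perp(\tau M)\cap P^\perp .
\]
These two classes coincide if and only if $U$ is silting.
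\end{prop}

We use the next result only to pass from lattice points to bricks.

\begin{thm}[\cite{MP26b}]\label{thm:MP}
Suppose that $k$ is algebraically closed. If $A$ is not E-finite, then $A$ has infinitely many non-isomorphic bricks of some dimension.
\end{thm}

\section{Rigid vectors on a rational plane}
In this section, $A$ is an arbitrary finite dimensional algebra.

\subsection{A descent for the $E$-invariant}
We begin with a well-known fact. We include a proof which works over any field.

\begin{lemm}\label{lem:generic}
Let $W,X,Y\in\KK$. If $W$ is presilting and $[W]=[X]$, then
\[
e(W,Y)\leq e(X,Y)\quad\text{and}\quad e(Y,W)\leq e(Y,X).
\]
\end{lemm}

\begin{proof}
Write $W=(W^{-1}\to W^0)$ and $X=(X^{-1}\to X^0)$. Since $[W]=[X]$, we have $W^0\oplus X^{-1}\cong X^0\oplus W^{-1}$. Add the identity complex of $X^{-1}$ to $W$, and the identity complex of $W^{-1}$ to $X$. Then $W$ and $X$ are given by two points $f_W$ and $f_X$ of the same space $\Hom_A(P,Q)$.

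The numbers $e(-,-)$ do not change under extension of scalars, so we may assume that $k$ is algebraically closed. The differential of the orbit map of $f_W$ under $\Aut(P)\times\Aut(Q)$ is
\[
\End_A(P)\oplus\End_A(Q)\longrightarrow\Hom_A(P,Q),\qquad(\alpha,\beta)\longmapsto\beta f_W-f_W\alpha .
\]
Its cokernel is $\Hom(W,W[1])=0$. Hence the orbit of $f_W$ is dense.

For $f\in\Hom_A(P,Q)$, each of $e(f,Y)$ and $e(Y,f)$ is the corank of a matrix whose entries are polynomials in $f$. So each attains its minimum on a nonempty open set. This set meets the orbit of $f_W$, on which the function is constant. Therefore both minima are attained at $f_W$.
\end{proof}

Recall that $s(u,v)=e(U,V)+e(V,U)$ for rigid vectors $u=[U]$ and $v=[V]$. If $s(u,v)=0$, then $U\oplus V$ is presilting, so $u$ and $v$ lie in a common cone. In the other case we have the following key observation.

\begin{lemm}\label{lem:descent}
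Suppose that $u$, $v$ and $w:=u+v$ are rigid, and that $s(u,v)>0$. Then
\[
s(u,w)\leq s(u,v)-1\quad\text{and}\quad s(w,v)\leq s(u,v)-1 .
\]
\end{lemm}

\begin{proof}
Let $U,V,W$ be the presilting objects with $g$-vectors $u,v,w$. By symmetry, we may assume that there is a nonzero morphism $\xi\colon U\to V[1]$. Complete it to a triangle
\[
V\longrightarrow X\longrightarrow U\xrightarrow{\ \xi\ }V[1].
\]
Then $X\in\KK$ and $[X]=w$. We have exact sequences
\begin{gather*}
\Hom(U,U)\to\Hom(U,V[1])\to\Hom(U,X[1])\to\Hom(U,U[1])=0,\\
\Hom(V[1],V[1])\to\Hom(U,V[1])\to\Hom(X,V[1])\to\Hom(V,V[1])=0 .
\end{gather*}
In both of them, the first map sends the identity to $\xi\neq0$. Hence
\[
e(U,X)\leq e(U,V)-1\quad\text{and}\quad e(X,V)\leq e(U,V)-1 .
\]
We also have exact sequences
\begin{gather*}
0=\Hom(U,U[1])\to\Hom(X,U[1])\to\Hom(V,U[1]),\\
0=\Hom(V,V[1])\to\Hom(V,X[1])\to\Hom(V,U[1]).
\end{gather*}
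They give $e(X,U)\leq e(V,U)$ and $e(V,X)\leq e(V,U)$. By Lemma \ref{lem:generic}, all four inequalities remain true when $X$ is replaced by $W$. Adding them in pairs gives the assertion.
\end{proof}

Notice that $W$ need not be indecomposable, and need not be an extension of $U$ by $V$. This is why the lemma applies to planes in arbitrary position with respect to the fan.

\subsection{Finiteness on planes}
Our result is the following.

\begin{thm}\label{thm:plane}
Let $u,v$ be rigid vectors, and let $s\geq s(u,v)$ be an integer. Suppose that $au+bv$ is rigid for all $a,b\in\Z_{\geq0}$ with $a+b\leq2^s$. Then there are rational numbers
\[
0=t_0<t_1<\cdots<t_r=1\qquad(r\leq 2^s)
\]
and $T_1,\dots,T_r\in\silt A$ such that $(1-t)u+tv\in C(T_j)$ for all $t\in[t_{j-1},t_j]$.
\end{thm}

\begin{proof}
We use induction on $s$. If $s(u,v)=0$, then $u$ and $v$ lie in a common maximal cone, and we take $r=1$.

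Suppose that $s(u,v)>0$. Then $s\geq1$, so $w:=u+v$ is rigid. By Lemma \ref{lem:descent}, we have $s(u,w)\leq s-1$. If $a+b\leq2^{s-1}$, then $au+bw=(a+b)u+bv$ is rigid, because $a+2b\leq2^s$. So the induction hypothesis applies to $(u,w)$, and in the same way to $(w,v)$.

Each point of the segment $[u,w]$ is a positive multiple of a point of $[u,w/2]$, and this identifies the two segments, preserving the order and rational parameters. The same holds for $[w,v]$ and $[w/2,v]$. Putting the two subdivisions together, we get a subdivision of $[u,v]$ into at most $2^s$ pieces.
\end{proof}

This proves Theorem \ref{intro:plane}, since its condition (b) forces every lattice point of $\cone\{u,v\}$ to be rigid.

\begin{exam}
Let $u=-[P_2]$ and $v=[P_1]$ in the following two algebras. In both cases $s(u,v)=\dim_k\Hom_A(P_2,P_1)=2$.
\begin{enumerate}[\rm (1)]
\item Let $A$ be given by an arrow $\alpha\colon1\to2$ and a loop $\varepsilon$ at $2$ with $\varepsilon^2=0$. Then $u+v$ is the $g$-vector of the presilting complex $\alpha\colon P_2\to P_1$, and we have $s(u,u+v)=0$ and $s(u+v,v)=1$. The descent ends with the rays $u$, $u+v$, $u+2v$, $v$.
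\item For the Kronecker algebra, $u+v$ is not rigid, and the descent stops at its first step.
\end{enumerate}
\end{exam}

We record two consequences. The first one involves the dimension of a $\tau$-tilting module.

\begin{cor}\label{cor:dimension}
Let $T\in\silt A$ and $M=H^0(T)$. Then either some vector $a[T]-b[A]$ with $a,b\in\Z_{\geq0}$ and $a+b\leq2^{\dim_kM}$ is not rigid, or the segment from $-[A]$ to $[T]$ is covered by at most $2^{\dim_kM}$ cones of $\Sigma(A)$.
\end{cor}

\begin{proof}
We have $e(A[1],T)=\dim_k\Hom(A,T)=\dim_kM$ and $e(T,A[1])=0$. Now apply Theorem \ref{thm:plane}.
\end{proof}

\begin{cor}\label{cor:dense}
Let $L\subseteq\R^n$ be a plane spanned by lattice points.
\begin{enumerate}[\rm (1)]
\item The rational points are dense in $L\setminus|\Sigma(A)|$.
\item If $A$ is E-finite, then $L$ is covered by finitely many cones of $\Sigma(A)$.
\end{enumerate}
\end{cor}

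\begin{proof}
(1) Let $\theta\in L\setminus|\Sigma(A)|$, and suppose that all rational points in a neighborhood of $\theta$ in $L$ lie in $|\Sigma(A)|$. Choose lattice points $u,v\in L$ generating a sufficiently narrow cone around $\theta$. Then all lattice points of $\cone\{u,v\}$ are rigid. Theorem \ref{thm:plane} gives $\theta\in|\Sigma(A)|$, a contradiction.

(2) Take lattice points $u,v$ spanning $L$, and apply Theorem \ref{thm:plane} to the four pairs $(\pm u,\pm v)$.
\end{proof}

\begin{remk}\label{remk:stop}
For a third rigid vector $x$, Lemma \ref{lem:generic} only gives
\[
s(u+v,x)\leq s(u,x)+s(v,x).
\]
So a subdivision of a cone of dimension three can increase the invariants of its other edges. We do not know a quantity which decreases in that situation.
\end{remk}

\section{Paths of mutations over E-finite algebras}
Throughout this section, we assume that $A$ is E-finite. Then Theorem \ref{thm:plane} applies to every pair of lattice points. The resulting segments may pass through cones of high codimension, and we deal with these by reduction.

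\subsection{Reduction of E-finite algebras}

\begin{prop}\label{prop:inherit}
For every basic presilting object $U$, the algebra $A_U$ is E-finite.
\end{prop}

\begin{proof}
Let $\pi$ be the map in Theorem \ref{thm:reduction}(2). Any vector of $K_0(\proj A_U)$ has the form $\pi(v)$ with $v\in\Z^n$. Apply Theorem \ref{thm:plane} to $u:=[U]$ and $v$. The cone $C(T_1)$ contains $u$, which lies in the relative interior of $C(U)$. Hence $C(U)$ is a face of $C(T_1)$, and $\pi(C(T_1))$ is a cone of $\Sigma(A_U)$. This cone contains
\[
\pi\bigl((1-t_1)u+t_1v\bigr)=t_1\pi(v),
\]
and $t_1>0$. Therefore $\pi(v)$ is rigid.
\end{proof}

We will use the following observation twice.

\begin{remk}\label{remk:share}
In Theorem \ref{thm:plane}, suppose that $u$ and $v$ are linearly independent. For $0<j<r$, the point $(1-t_j)u+t_jv$ is a nonzero point of $C(T_j)\cap C(T_{j+1})$. Hence $T_j$ and $T_{j+1}$ have a common indecomposable summand. Moreover, if $u$ lies in the interior of $C(T)$ for some $T\in\silt A$, then $T_1=T$. The same holds for $v$ and $T_r$.
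\end{remk}

\subsection{The order is generated by mutations}
We can now prove Theorem \ref{intro:path}.

\begin{thm}\label{thm:path}
Let $T\leq T'$ in $\silt A$. Then the Hasse quiver of $\silt A$ has a finite path from $T'$ to $T$. In particular, the exchange graph is connected, and every element of $\silt A$ lies on a maximal green sequence.
\end{thm}

The point is that a straight segment between comparable chambers is monotone.

\begin{lemm}\label{lem:monotone}
Let $T\leq T'$ in $\silt A$. Let $u$ and $v$ be interior points of $C(T)$ and $C(T')$ respectively, and put $\theta_t:=(1-t)u+tv$. Then
\[
\oT_{\theta_p}\subseteq\TT_{\theta_q}\qquad\text{for all }0\leq p<q\leq1 .
\]
\end{lemm}

\begin{proof}
By Proposition \ref{prop:stability}, we have $\TT_u=\oT_u\subseteq\oT_v=\TT_v$. Hence $\FF_v\subseteq\FF_u$.

Let $X\in\oT_{\theta_p}$, and let $Z$ be its torsion-free quotient for the pair $(\oT_v,\FF_v)$. If $Z\neq0$, then $v(Z)<0$ and $u(Z)<0$. This gives $\theta_p(Z)<0$, a contradiction. Thus $X\in\oT_v=\TT_v$.

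Now write $\theta_q=a\theta_p+bv$ with $a\geq0$ and $b>0$. Every nonzero quotient $X'$ of $X$ satisfies $\theta_p(X')\geq0$ and $v(X')>0$. Therefore $\theta_q(X')>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We use induction on $n$. For $n\leq1$, the poset $\silt A$ has at most two elements, and the assertion is clear.

Let $n\geq2$. Choose linearly independent lattice points $u$ and $v$ in the interiors of $C(T)$ and $C(T')$. Take $t_j$ and $T_j$ as in Theorem \ref{thm:plane}. By Remark \ref{remk:share}, we have $T_1=T$ and $T_r=T'$.

Fix $j$. The points $\theta_t$ with $t_{j-1}<t<t_j$ all lie in the relative interior of the same face $C(V)$ of $C(T_j)$. Take $t_{j-1}<p<q<t_j$. By Lemma \ref{lem:monotone} and Proposition \ref{prop:stability},
\[
\oT_{\theta_p}\subseteq\TT_{\theta_q}=\TT_{\theta_p}.
\]
So $V$ is silting, that is, $V=T_j$. It follows that $\TT_{\theta_t}=\Fac H^0(T_j)$ for $t_{j-1}<t<t_j$. Using Lemma \ref{lem:monotone} again, we obtain
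\[
T=T_1\leq T_2\leq\cdots\leq T_r=T'.
\]

By Remark \ref{remk:share}, the objects $T_j$ and $T_{j+1}$ have a common indecomposable summand $U$. They therefore lie in an interval of $\silt A$ isomorphic to $\silt A_U$. The algebra $A_U$ has $n-1$ simple modules, and it is E-finite by Proposition \ref{prop:inherit}. By induction, the Hasse quiver of this interval has a finite path from $T_{j+1}$ to $T_j$. Its arrows are also arrows of the Hasse quiver of $\silt A$. Concatenating these paths proves the first assertion.

For the remaining assertions, join a given element to the greatest element and to the least element.
\end{proof}

\subsection{From local to global convexity}
Let $f\colon\Q^n\to\R$ be a function which is linear on the rational points of each cone of $\Sigma(A)$. For $T\in\silt A$, we denote by $f_T$ the linear function which agrees with $f$ on $C(T)$. We call $f$ \emph{locally convex} if $f_T\leq f$ on $C(T')$ whenever $T$ and $T'$ are adjacent in the exchange graph. Since $[B]=[X]+[Y]$ in \eqref{eq:exchange}, this is equivalent to
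\begin{equation}\label{eq:subadd}
f([B])\leq f([X])+f([Y])
\end{equation}
for all exchange triangles.

\begin{prop}\label{prop:convex}
If $f$ is locally convex, then $f_T\leq f$ on $\Q^n$ for all $T\in\silt A$. In particular, there is a constant $L$ such that $|f(x)-f(y)|\leq L\|x-y\|$ for all $x,y\in\Q^n$.
\end{prop}

\begin{proof}
We prove the first assertion by induction on $n$. For $n\leq1$ it is the definition. Let $n\geq2$.

We first show that $f_T\leq f$ on $C(T')$ whenever $T$ and $T'$ have a common indecomposable summand $U$. The function $f-f_T$ vanishes at $[U]$, and it is linear on each cone containing $[U]$. By Theorem \ref{thm:reduction}(2), its restriction to these cones descends to a function $\bar f$ which is linear on each cone of $\Sigma(A_U)$. By Proposition \ref{prop:inherit}, $\bar f$ is defined at all rational points. It is locally convex, because adjacent maximal cones of $\Sigma(A_U)$ are images of adjacent maximal cones of $\Sigma(A)$. It vanishes on $\pi(C(T))$. By induction $\bar f\geq0$, which proves the claim.

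Now let $T\in\silt A$ and $0\neq v\in\Z^n$. Choose a lattice point $u$ in the interior of $C(T)$ which is linearly independent of $v$. Take $t_j$ and $T_j$ as in Theorem \ref{thm:plane}. The function $t\mapsto f((1-t)u+tv)$ is affine on each $[t_{j-1},t_j]$. By Remark \ref{remk:share} and the claim, we have $f_{T_j}\leq f$ on $C(T_{j+1})$. So the slope does not decrease at $t_j$, and the function is convex. It agrees with $f_T$ on $[0,t_1]$, hence $f(v)\geq f_T(v)$. This proves the first assertion, by homogeneity.

It follows that $f=\max_Tf_T$, so $f(x+y)\leq f(x)+f(y)$. Expanding $z\in\Q^n$ in the standard basis $\mathbf e_1,\dots,\mathbf e_n$, we get $f(z)\leq L\|z\|$ with
\[
L:=\sum_{i=1}^n\bigl(|f(\mathbf e_i)|+|f(-\mathbf e_i)|\bigr).
\]
Therefore $f(x)-f(y)\leq f(x-y)\leq L\|x-y\|$, and the same holds with $x$ and $y$ interchanged.
\end{proof}

\section{Criteria for $g$-finiteness}

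\subsection{Maximal green sequences and subadditive functions}

\begin{defi}
Let $\varphi$ be a real-valued function on the isomorphism classes of indecomposable presilting objects, extended additively to all presilting objects. We call $\varphi$ a \emph{bounded subadditive function} if the following conditions hold.
\begin{enumerate}[\rm (i)]
\item There are constants $0<c\leq c'$ with $c\leq\varphi(U)\leq c'$ for all indecomposable presilting objects $U$.
\item We have $\varphi(B)\leq\varphi(X)+\varphi(Y)$ for all but finitely many exchange triangles \eqref{eq:exchange}.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:criteria}
Let $A$ be E-finite. The following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item $A$ is $g$-finite.
\item $A$ has only finitely many maximal green sequences.
\item All but finitely many exchange triangles have at most two middle terms.
\item $A$ admits a bounded subadditive function.
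\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b) and (c). Theorem \ref{thm:path} shows that (b) implies (a). If (c) holds, then the function with value $1$ on all indecomposable presilting objects gives (d).

It remains to prove that (d) implies (a). Let $\varphi$ be a bounded subadditive function. Since $A$ is E-finite, we may regard $\varphi$ as a function on $\Q^n$ which is linear on each cone. Every nonzero lattice point is the $g$-vector of a nonzero presilting object, so
\begin{equation}\label{eq:lower}
\varphi(p)\geq c\qquad(0\neq p\in\Z^n).
\end{equation}

We claim that $\varphi$ is Lipschitz. Let $X_i\to B_i\to Y_i\to X_i[1]$, for $1\leq i\leq l$, be the exchange triangles which violate the inequality in (ii). Define a function $\psi$ on $\Q^n$, linear on each cone, by
\[
\psi([W]):=\sum_{i=1}^le(W,X_i)\qquad(\text{$W$ presilting}).
\]
For any exchange triangle \eqref{eq:exchange}, the object $B$ is presilting and $[B]=[X\oplus Y]$. So Lemma \ref{lem:generic} gives $e(B,X_i)\leq e(X,X_i)+e(Y,X_i)$ for each $i$. Hence $\psi$ is locally convex. For the $i$-th exceptional triangle the inequality \eqref{eq:subadd} for $\psi$ is strict, because
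\[
e(B_i,X_i)=e(X_i,X_i)=0<e(Y_i,X_i).
\]
Therefore $\varphi+m\psi$ is locally convex for a sufficiently large $m$. By Proposition \ref{prop:convex}, both $\psi$ and $\varphi+m\psi$ are Lipschitz. So there is a constant $L$ such that
\begin{equation}\label{eq:lip}
|\varphi(x)-\varphi(y)|\leq L\|x-y\|\qquad(x,y\in\Q^n).
\end{equation}

Choose an integer $N\geq2$ with $L/N<c/2$, and then an integer $R$ with $N^nc'/R<c/2$. Suppose that an indecomposable presilting object $U$ satisfies $\|[U]\|\geq R$, and put $x:=[U]/R$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\leq q\leq N^n$ and a vector $p\in\Z^n$ with $\|qx-p\|\leq1/N$. Since $\|qx\|\geq1$, we have $p\neq0$. By \eqref{eq:lip},
\[
\varphi(p)\leq\varphi(qx)+\frac LN\leq\frac{N^nc'}{R}+\frac LN<c .
\]
This contradicts \eqref{eq:lower}. Thus the $g$-vectors of indecomposable presilting objects are bounded, and $A$ is $g$-finite by Theorem \ref{thm:fan}.
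\end{proof}

\begin{cor}\label{cor:classes}
Let $A$ be an algebra which is not $g$-finite, and suppose that one of the following holds.
\begin{enumerate}[\rm (1)]
\item Some pair $T\leq T'$ in $\silt A$ is not joined by a finite path of left mutations. This is the case if the exchange graph is disconnected, or if one of its vertices lies on no maximal green sequence.
\item $A$ has only finitely many maximal green sequences.
\item $A$ admits a bounded subadditive function.
\end{enumerate}
Then some lattice point lies outside $|\Sigma(A)|$. If $k$ is algebraically closed, then $A$ has infinitely many non-isomorphic bricks of some dimension.
\end{cor}

\begin{proof}
By Theorems \ref{thm:path} and \ref{thm:criteria}, the algebra $A$ is not E-finite. The last assertion follows from Theorem \ref{thm:MP}.
\end{proof}

\subsection{Bricks with self-extensions}
In this subsection, $k$ is algebraically closed. A module $N$ is \emph{rigid} if $\Ext^1(N,N)=0$.

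\begin{lemm}\label{lem:two}
Let $\Lambda$ be an algebra with two simple modules, all of whose bricks are rigid. If $x,w,y$ are the primitive generators of three consecutive rays of $\Sigma(\Lambda)$, then $x+y=0$ or $x+y=w$.
\end{lemm}

\begin{proof}
We may assume that $\Lambda$ is basic. Its quiver has no loops, since the simple modules are rigid. It has no multiple arrows either. Otherwise the Kronecker algebra would be a quotient of $\Lambda$, and it has a brick with a self-extension.

Let $\{i,j\}=\{1,2\}$. If $\Hom_\Lambda(P_j,P_i)=0$, then $P_i\oplus P_j[1]$ is silting, and the quadrant generated by $[P_i]$ and $-[P_j]$ is a cone of $\Sigma(\Lambda)$.

Otherwise, there is a morphism $\alpha\colon P_j\to P_i$ given by an arrow. By the shape of the quiver,
\[
\Hom_\Lambda(P_j,P_i)=\End_\Lambda(P_i)\circ\alpha=\alpha\circ\End_\Lambda(P_j).
\]
Let $W$ be the complex given by $\alpha$. These equalities show that $W\oplus P_i$ and $W\oplus P_j[1]$ are silting. So the quadrant is divided into two cones by the ray through $[P_i]-[P_j]$.

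Thus the rays of $\Sigma(\Lambda)$ are generated by $\pm[P_1]$, $\pm[P_2]$ and a subset of $\{\pm([P_1]-[P_2])\}$. The assertion is immediate for each of these four fans.
\end{proof}

\begin{thm}\label{thm:three}
Let $n=3$. Then $A$ is $g$-finite if and only if all but finitely many of its bricks are rigid.
\end{thm}

\begin{proof}
A $g$-finite algebra has only finitely many bricks \cite{DIJ19}. Conversely, suppose that $N_1,\dots,N_l$ are the only bricks which are not rigid.

A rigid module has an open orbit in its module variety, so there are only finitely many rigid modules in each dimension. Hence there are only finitely many bricks in each dimension. By Theorem \ref{thm:MP}, the algebra $A$ is E-finite.

Call an indecomposable presilting object $U$ \emph{special} if $\WW_U$ contains some $N_i$. In that case, Theorem \ref{thm:reduction}(3) shows that $[U]$ lies in the rational plane
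\[
L_i:=\{\theta\in\R^3\mid\theta(N_i)=0\}.
\]
By Corollary \ref{cor:dense}(2), the plane $L_i$ is covered by finitely many cones of $\Sigma(A)$. A ray of the fan which is contained in a cone is a face of that cone. Hence there are only finitely many special objects.

For any indecomposable presilting object $U$, the algebra $A_U$ is E-finite and has two simple modules. By Corollary \ref{cor:dense}(2), the fan $\Sigma(A_U)$ is finite. So $U$ is a summand of only finitely many elements of $\silt A$. It follows that all but finitely many arrows of the Hasse quiver have the form
\[
U_1\oplus U_2\oplus X\longrightarrow U_1\oplus U_2\oplus Y,
\]
where neither $U_1$ nor $U_2$ is special.

Consider such an arrow, and let $B=U_1^{\oplus a}\oplus U_2^{\oplus b}$ be the middle object of its exchange triangle. The subcategory $\WW_{U_2}$ is closed under extensions in $\modu A$, and contains no $N_i$. So all bricks over $A_{U_2}$ are rigid. Let $\pi$ be the projection associated with $U_2$. Then $\pi[X]$, $\pi[U_1]$ and $\pi[Y]$ are the primitive generators of three consecutive rays of $\Sigma(A_{U_2})$, and
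\[
\pi[X]+\pi[Y]=a\,\pi[U_1].
\]
Lemma \ref{lem:two} gives $a\leq1$. In the same way, $b\leq1$.

Thus condition (c) of Theorem \ref{thm:criteria} holds, and $A$ is $g$-finite.
\end{proof}

\section{Questions}\label{sec:questions}
We close with three questions left open by our results.

\begin{question}
Is the converse of Theorem \ref{thm:path} true? That is, if the order on $\silt A$ is generated by left mutations, is $A$ E-finite? A positive answer would turn Demonet's conjecture into a statement about the poset $\silt A$ alone.
\end{question}

\begin{question}
For a given algebra $A$, are the dimensions of the $\tau$-tilting modules occurring in maximal green sequences bounded? By Theorem \ref{thm:path}, a positive answer for $A$ implies Conjecture \ref{conj} for $A$.
\end{question}

\begin{question}
Suppose that $A$ is E-finite and that all its bricks are rigid. Does $A$ admit a bounded subadditive function? A constant function suffices for $n=3$. For larger $n$, exchange triangles with three middle terms occur, as for the preprojective algebra of type $\mathbb D_4$.
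\end{question}

\begin{thebibliography}{AHIKM23}

\bibitem[AHIKM22]{AHIKM22}
T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno.
Fans and polytopes in tilting theory I: Foundations. arXiv:2203.15213.

\bibitem[AHIKM23]{AHIKM23}
T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno.
Fans and polytopes in tilting theory II: $g$-fans of rank 2. arXiv:2301.01498.

\bibitem[AIR14]{AIR14}
T.~Adachi, O.~Iyama, and I.~Reiten.
$\tau$-tilting theory. \emph{Compos. Math.}, 150(3):415--452, 2014.

\bibitem[AM24]{AM24}
T.~Aoki and Y.~Mizuno.
Dimensions of $\tau$-tilting modules over path algebras and preprojective algebras of Dynkin type. arXiv:2402.13527.

\bibitem[Asa26]{Asa26}
S.~Asai.
Bicompact torsion classes and conjectures on brick infinite algebras. arXiv:2604.04505.

\bibitem[BDP14]{BDP14}
T.~Br\"ustle, G.~Dupont, and M.~P\'erotin.
On maximal green sequences. \emph{Int. Math. Res. Not. IMRN}, (16):4547--4586, 2014.

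\bibitem[BHIT17]{BHIT17}
T.~Br\"ustle, S.~Hermes, K.~Igusa, and G.~Todorov.
Semi-invariant pictures and two conjectures on maximal green sequences. \emph{J. Algebra}, 473:80--109, 2017.

\bibitem[BKT14]{BKT14}
P.~Baumann, J.~Kamnitzer, and P.~Tingley.
Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:113--205, 2014.

\bibitem[BST19]{BST19}
T.~Br\"ustle, D.~Smith, and H.~Treffinger.
Wall and chamber structure for finite-dimensional algebras. \emph{Adv. Math.}, 354:106746, 2019.

\bibitem[Dem17]{Dem17}
L.~Demonet.
\emph{Combinatorics of mutations in representation theory}. Habilitation thesis, 2017.

\bibitem[DF15]{DF15}
H.~Derksen and J.~Fei.
General presentations of algebras. \emph{Adv. Math.}, 278:210--237, 2015.

\bibitem[DIJ19]{DIJ19}
L.~Demonet, O.~Iyama, and G.~Jasso.
$\tau$-tilting finite algebras, bricks, and $g$-vectors. \emph{Int. Math. Res. Not. IMRN}, (3):852--892, 2019.

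\bibitem[DIRRT23]{DIRRT23}
L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas.
Lattice theory of torsion classes: beyond $\tau$-tilting theory. \emph{Trans. Amer. Math. Soc. Ser. B}, 10:542--612, 2023.

\bibitem[HPR80]{HPR80}
D.~Happel, U.~Preiser, and C.~M. Ringel.
Vinberg's characterization of Dynkin diagrams using subadditive functions with application to $D\mathrm{Tr}$-periodic modules. In \emph{Representation theory II}, Lecture Notes in Math. 832, pages 280--294. Springer, 1980.

\bibitem[Jas15]{Jas15}
G.~Jasso.
Reduction of $\tau$-tilting modules and torsion pairs. \emph{Int. Math. Res. Not. IMRN}, (16):7190--7237, 2015.

\bibitem[Mou22]{Mou22}
K.~Mousavand.
$\tau$-tilting finiteness of non-distributive algebras and their module varieties. \emph{J. Algebra}, 608:673--690, 2022.

\bibitem[MP25]{MP25}
K.~Mousavand and C.~Paquette.
On the bricks (Schur representations) of finite dimensional algebras. Preprint, 2025.

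\bibitem[MP26a]{MP26a}
K.~Mousavand and C.~Paquette.
Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks. arXiv:2606.27063.

\bibitem[MP26b]{MP26b}
K.~Mousavand and C.~Paquette.
A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras. arXiv:2609.31417.

\bibitem[Pla13]{Pla13}
P.-G. Plamondon.
Generic bases for cluster algebras from the cluster category. \emph{Int. Math. Res. Not. IMRN}, (10):2368--2420, 2013.

\bibitem[Roi80]{Roi80}
A.~V. Roiter.
Matrix problems and representations of BOCS's. In \emph{Representation theory I}, Lecture Notes in Math. 831, pages 288--324. Springer, 1980.

\bibitem[STV21]{STV21}
S.~Schroll, H.~Treffinger, and Y.~Valdivieso.
On band modules and $\tau$-tilting finiteness. \emph{Math. Z.}, 299:2405--2417, 2021.

\bibitem[Yur18]{Yur18}
T.~Yurikusa.
Wide subcategories are semistable. \emph{Doc. Math.}, 23:35--47, 2018.

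\end{thebibliography}
\end{document}
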